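# An Exact Soundness Criterion for Modular Verification of Almost-Sure Termination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study modular proofs of almost-sure termination, in which a probabilistic loop is verified from the termination of its body and from a variant. Huang, Fu, Chatterjee and Goharshady showed that the natural rule of this kind is unsound. They repaired it with descent supermartingales, which require bounded differences and a fixed expected decrease at every step.

We determine how much is actually needed. First, we give a necessary and sufficient condition for soundness of the variant rule when the effect of the loop body is described by an arbitrary set of distributions, which may grow with the value of the variant. No boundedness, integrability or sign of the drift is assumed. Second, we derive explicit series and integral tests from this condition. Finally, we find the exact boundary between descent supermartingales and the unsound rule. For example, the latter becomes sound if the $k$-th iteration takes $O(k^2\log^2k)$ steps, and the exponent of the logarithm cannot be increased.

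## 1 Introduction

***Probabilistic programs and termination.*** A probabilistic program may draw random values and make non-deterministic choices. It is *almost-surely (a.s.) terminating* if it halts with probability 1 however the non-determinism is resolved. This property is preserved by sequencing and branching, so the difficulty lies in loops, and especially in nested ones.

***Modular approaches.*** The variant rule of Floyd–Hoare logic treats one loop at a time. It assumes that the body terminates and asks for an expression, the *variant*, that is bounded below under the guard and is decreased by the body. The variant may take any value inside the body and after the last iteration.

***Modular approaches for probabilistic programs.*** Ferrer Fioriti and Hermanns [6] proposed a probabilistic version, the FHV-rule, in which decrease is measured in expectation. Huang, Fu, Chatterjee and Goharshady [8] refuted it. A rare and very negative outcome can pay for the expected decrease while the variant almost always survives. Their main theorem restores soundness through *descent supermartingale maps* (DSM-maps).

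Later work produced complete rules based on non-negative certificates [12], and further sufficient conditions for certificates that may be negative [1, 14, 15]. These results do not say which premises make the variant rule sound.

***Our contributions.*** We answer this question.

1. First, we characterize all sound instances of the variant rule whose premise is a non-decreasing family of sets of distributions (Theorem 5.2). The criterion involves only truncated moments and lower tails. Whenever it fails, we construct a loop that satisfies the premises and diverges with positive probability.

2. Second, we make the criterion explicit. It becomes the divergence of one series when an iteration can multiply the variant by at most a constant (Corollary 6.2). For variants that need not decrease in expectation, it gives the exact moment condition on downward jumps, which lies just below finite variance (Corollary 6.4).

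3. Finally, we find the exact boundary between the two rules of [6, 8] (Theorem 7.1). Suppose an iteration has drift at least $\lambda$ per unit of second moment, duration at most $n$, and expected duration at most $m$. These bounds may deteriorate as the run proceeds. The FHV-rule is then sound precisely when
$$\int^\infty\Big(\lambda(u)+\frac1{\sqrt{n(u)}}+\frac1{m(u)}\Big)\,du=\infty .$$
The main theorem of [8] follows from the case of constant $\lambda>0$ and $n=m=\infty$.

## 2 Preliminaries

***Notation.*** We write $z^+=\max(z,0)$, $z^-=\max(-z,0)$, $z\vee z'=\max(z,z')$ and $\mathbb E[X;A]=\mathbb E[X\mathbf 1_A]$. A *law* is a Borel probability measure on $\mathbb R$. When a law $\mu$ is under discussion, $\Delta$ denotes a random variable with that law.

***Martingales.*** Besides optional stopping, we use two standard facts.

- *Lévy's zero–one law* [16]: if $(\mathcal G_k)$ is a filtration and $A\in\sigma(\bigcup_k\mathcal G_k)$, then $\mathbb P(A\mid\mathcal G_k)\to\mathbf 1_A$ a.s.
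- *Cantelli's inequality*: if $\mathbb EM=0$ and $\mathbb EM^2\le v$, then $\mathbb P(M\ge a)\le v/(v+a^2)$ for $a>0$.

***Programs.*** We use the language of [8] and its semantics by Markov decision processes and schedulers. As permitted there, variables may be real-valued and arithmetic operations are unrestricted. We only require Borel measurability. Our soundness results cover integer programs as a special case.

Let $r$ be a sampling variable uniform on $(0,1)$, and let $Q_\mu$ be the quantile function of $\mu$. Then $x:=x+Q_\mu(r)$ adds a sample from $\mu$ to $x$. The law $\mu$ may be chosen from a countable list by a Borel function of the valuation.

Throughout, $P=\mathbf{while}(G,P')$ is a loop with guard $G$ and body $P'$. We write $\mathrm{Tm}(P')$ if $P'$ terminates a.s. for all initial valuations and schedulers. An *iteration* begins with a successful test of $G$ and ends on return to the loop head. The number of iterations begun in a run is denoted by $N$.

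## 3 Problem Statement

A modular rule should use only a specification of the body. The information about a variant that such a specification can carry is the distribution of its change.

**Definition 3.1 (Summaries).** A *summary* is a family $\mathcal H=(\mathcal H_x)_{x\ge0}$ of sets of laws with $\mathcal H_x\subseteq\mathcal H_y$ whenever $x\le y$.

Let $I$ contain all valuations that can occur at the head of $P$. A Borel function $R$ on valuations is an *$\mathcal H$-variant* for $P$ if, for every $\nu\in I$ that satisfies $G$,

- (V1) $R(\nu)\ge0$, and
- (V2) under every scheduler, the change of $R$ caused by running $P'$ from $\nu$ has its law in $\mathcal H_{R(\nu)}$.

Any single set of laws is a summary, by taking $\mathcal H_x$ constant. Dependence on $x$ allows the specification to weaken for large values of the variant.

**Definition 3.2 (Soundness).** A summary $\mathcal H$ is *sound* if the following rule is valid for all loops:
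$$\frac{\mathrm{Tm}(P')\qquad \mathbf{while}(G,P')\text{ has an }\mathcal H\text{-variant}}{\mathrm{Tm}(\mathbf{while}(G,P'))}.$$

Our problem is to characterize the sound summaries.

## 4 Previous Approaches for Modular Verification of Termination

The rules of [6, 8] use a real-valued map $\eta$ on configurations. Consider an iteration with steps $i=1,\dots,\tau$. Let $\Delta_i$ be the change of $\eta$ in step $i$. Let $\mathbb E_i$ denote expectation conditional on the history before that step, including the scheduler's choice, and put $d_i=-\mathbb E_i\Delta_i$.

We call $\eta$ an *FHV-map* if, for some $\epsilon\in(0,1]$, every iteration a.s. satisfies:

- (F1) $|\Delta_i|\le1$ and $d_i\ge0$ for every $i$;
- (F2) $d_1+\dots+d_\tau\ge\epsilon$;
- (F3) $\eta\ge0$ when the iteration begins.

This is the difference-bounded form of the FHV-rule, after shifting and rescaling $\eta$. With the same normalization, a DSM-map is an FHV-map with $d_i\ge\epsilon$ at *every* step.

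Two theorems are proved in [8]. First, $\mathrm{Tm}(P')$ and an FHV-map do not imply a.s. termination. The counterexample runs an inner random walk for about $4^k$ steps in the $k$-th iteration. Second, $\mathrm{Tm}(P')$ and a DSM-map do imply it.

## 5 Our Modular Approach

### 5.1 The Criterion

Let $\langle z\rangle=\max(-1,\min(z,1))$ and
$$\phi(z)=\langle z\rangle-\tfrac12\langle z\rangle^2 .$$
The function $\phi$ is non-decreasing, with values in $[-\frac32,\frac12]$. On $[-1,\infty)$ it is concave, satisfies $\phi(z)\le z$, and has derivative $(1-z)^+$.

For a law $\mu$, a height $t\ge0$ and a scale $y>0$, define
$$q_\mu(t)=\mathbb P(\Delta<-t),\qquad \Gamma_\mu(y)=\mathbb E\,\phi(\Delta/y).$$
Here $q_\mu(t)$ is the probability that an iteration begun at height $t$ makes the variant negative, which ends the loop. The quantity $\Gamma_\mu(y)$ is the truncated mean at scale $y$ minus half the truncated second moment. We omit the subscript when $\mu$ is clear.

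**Definition 5.1 (Risk).** A finite measure $\pi$ on $(0,\infty)$ is *admissible* for $\mathcal H$ if
$$\int_{[t,\infty)}\Gamma_\mu(y)^+\,\pi(dy)\le q_\mu(t)\qquad\text{for all }t\ge0\text{ and }\mu\in\mathcal H_t. \tag{1}$$
Let $\mathrm{Risk}(s)\in[0,\infty]$ be the supremum of the total masses of admissible measures carried by $[s,\infty)$.

Informally, $\pi$ charges a toll for upward progress at each scale, and (1) says that every law pays its tolls in probability of termination. The function $\mathrm{Risk}$ is non-increasing.

**Theorem 5.2 (Exact Soundness Criterion).** *A summary $\mathcal H$ is sound if and only if both of the following hold.*

- (S1) *For every $x\ge0$ there is $\delta>0$ such that $q_\mu(\delta)\ge\delta$ for all $\mu\in\mathcal H_x$.*
- (S2) $\lim_{s\to\infty}\mathrm{Risk}(s)>0$.

Condition (S1) prevents a run from stalling at bounded height. Condition (S2) prevents it from escaping to infinity.

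### 5.2 Sufficiency

We first prove a statement about stochastic processes.

**Proposition 5.3.** *Let $\mathcal H$ satisfy (S1) and (S2). Let $(Z_k)$ be a real-valued process adapted to $(\mathcal G_k)$, and let $N$ be a stopping time. Suppose that on $\{k<N\}$ we have $Z_k\ge0$ and the conditional law of $Z_{k+1}-Z_k$ given $\mathcal G_k$ lies in $\mathcal H_{Z_k}$. Then $N<\infty$ a.s.*

*Proof.* **Step 1: $Z_k\to\infty$ a.s. on $\{N=\infty\}$.** Fix an integer $x\ge0$, take $\delta$ from (S1), and put $J=\lfloor x/\delta\rfloor+1$. Suppose $k<N$ and $Z_k\le x$. With conditional probability at least $\delta^J$, each of the next $J$ steps that occurs before $N$ lowers $Z$ by more than $\delta$. This forces $N\le k+J$.

On $\{N=\infty\}$, Lévy's law gives $\mathbb P(N<\infty\mid\mathcal G_k)\to0$. Hence $Z_k\le x$ happens only finitely often on this event.

**Step 2: a bounded supermartingale.** By (S2) there is $\beta\in(0,1]$ such that, for every $s$, some admissible $\pi$ carried by $[s,\infty)$ has mass exactly $\beta$. Fix $s$ and such a $\pi$. Define $h_y(x)=\phi(x^+/y)$ and
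$$F(x)=\tfrac52\,\mathbf 1_{x\ge0}+\int h_y(x)\,\pi(dy).$$
We claim that
$$\mathbb EF(x+\Delta)\le F(x)\qquad(x\ge0,\ \mu\in\mathcal H_x). \tag{2}$$

If $y\le x$, then $h_y(x)$ is already the maximum of $h_y$. Suppose $y>x$ and put $u=x/y$. We have $(1-u-w)^+\le(1-u)(1-w)^+$ for $w\ge0$, and the reverse inequality for $w\le0$. Integrating from $0$ to $z$ gives
$$\phi(u+z)-\phi(u)\le(1-u)\phi(z)\qquad(z\ge-u).$$
Consequently
$$h_y(x+\Delta)-h_y(x)\le(1-u)\,\phi(\Delta/y)+\tfrac32\,\mathbf 1_{\Delta<-x}.$$
Indeed, when $\Delta<-x$ the left side is at most $0$ and the right side is at least $0$.

Taking expectations and applying (1), the integral in $F$ increases in expectation by at most $q(x)+\frac32\beta q(x)\le\frac52q(x)$. The first term of $F$ decreases in expectation by exactly $\frac52q(x)$. This proves (2).

**Step 3: conclusion.** By (2), $F(Z_k)\mathbf 1_{k<N}$ is a non-negative supermartingale. By Step 1, it tends to $(5+\beta)/2$ on $\{N=\infty\}$. Fatou's lemma gives, on $\{k<N\}$,
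$$\frac{5+\beta}2\;\mathbb P(N=\infty\mid\mathcal G_k)\le F(Z_k)\le\frac52+\frac{\beta Z_k}{s}.$$
Letting $s\to\infty$, we obtain $\mathbb P(N=\infty\mid\mathcal G_k)\le5/(5+\beta)<1$ for every $k$. Lévy's law now yields $\mathbb P(N=\infty)=0$. ∎

*Proof of sufficiency in Theorem 5.2.* Fix an initial valuation and a scheduler. By $\mathrm{Tm}(P')$, every iteration that begins a.s. ends. Let $\mathcal G_k$ be the history of the first $k$ iterations, and let $Z_k$ be the value of $R$ after them, frozen once the loop exits.

After any history, the scheduler continues as a scheduler of $P'$. Thus (V1) and (V2) give the hypotheses of Proposition 5.3. So $N<\infty$ a.s., and $P$ terminates a.s. ∎

### 5.3 Necessity

If (S2) fails, it is possible to climb arbitrarily high at arbitrarily small risk.

**Lemma 5.4.** *Suppose $\mathrm{Risk}(s)\to0$, and let $0<\epsilon<1$. There are $0<b<a$ with the following property. For every $A>a$, there is a Borel choice of laws $\mu^x\in\mathcal H_x$ for $x\in[b,A)$, using finitely many laws, such that the Markov chain with increment law $\mu^x$ at $x$, started anywhere in $[a,A)$, enters $[A,\infty)$ before $(-\infty,b)$ with probability at least $1-\epsilon$.*

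*Proof.* Choose $j_0$ with $\mathrm{Risk}(2^{j_0})\le\epsilon/108$. Put $b=4\cdot2^{j_0}$ and $a=3b/\epsilon$. Given $A$, choose $j_1\ge j_0$ with $8\cdot2^{j_1}\ge A$.

**Step 1: choosing the laws.** Start from the zero measure. For $j=j_1,j_1-1,\dots,j_0$, add at the point $2^j$ the largest mass $\pi_j$ that keeps the measure admissible. A largest mass exists because the constraints (1) are closed and $\mathrm{Risk}(2^{j_0})$ is finite. The total mass is at most $\epsilon/108$, so we can choose $w_j>\pi_j$ with $\sum_jw_j\le\epsilon/54$.

Adding $w_j$ instead of $\pi_j$ at stage $j$ would violate (1) for some height $t$ and some law $\mu_j\in\mathcal H_t$. The violated constraint must involve the new atom, so $t\le2^j$ and $\Gamma_{\mu_j}(2^j)>0$. Since $\mathcal H$ is non-decreasing and $q_{\mu_j}$ is non-increasing,
$$\mu_j\in\mathcal H_{2^j},\qquad\Gamma_{\mu_j}(2^j)>0,\qquad q_{\mu_j}(2^j)\le\sum_{i=j}^{j_1}w_i\,\Gamma_{\mu_j}(2^i)^+. \tag{3}$$
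Set $\mu^x=\mu_j$ for $4\cdot2^j\le x<8\cdot2^j$.

**Step 2: an elementary estimate.** For $0<\theta\le\frac14$ and $w\ge-1$, we have $w/(1+\theta w)\ge\phi(w)$. For $|w|\le1$ this follows from
$$\frac{w}{1+\theta w}=w-\frac{\theta w^2}{1+\theta w}\ge w-\frac{w^2}3 .$$
For $w>1$ it follows by monotonicity.

Now let $y\ge t>0$ and $D\ge4y$, and take $w=\Delta/y$ and $\theta=y/D$. Since $\phi(\Delta/y)<0$ when $\Delta<-t$, every law satisfies
$$\mathbb E\Big[\frac1D-\frac1{D+\Delta}\,;\ \Delta\ge-t\Big]\ge\frac y{D^2}\,\Gamma(y). \tag{4}$$

**Step 3: a potential.** For $x>0$, define the decreasing function
$$\Psi(x)=\frac bx+36\sum_{i=j_0}^{j_1}w_i\,\frac{4\cdot2^i}{x+4\cdot2^i}.$$
Then $\Psi(a)\le\epsilon/3+2\epsilon/3=\epsilon$, and $\Psi>1$ on $(0,b)$.

Let $t=2^j$ and $4t\le x<8t$, and let $\Delta$ have law $\mu_j$. We estimate the expected decrease of each term of $\Psi$ on the event $\{\Delta\ge-t\}$.

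By (4) with $y=t$, this decrease is non-negative for every term. For the first term it is at least $\gamma_j:=b\,\Gamma_{\mu_j}(t)/(64t)>0$.

For $i\ge j$, apply (4) also with $y=2^i$ and $D=x+4y\le12y$. It shows that the $i$-th term decreases by at least $w_i\Gamma_{\mu_j}(2^i)^+$. Together with (3), this gives
$$\mathbb E[\Psi(x+\Delta)-\Psi(x);\ \Delta\ge-t]+q_{\mu_j}(t)\le-\gamma_j. \tag{5}$$

Call a step *bad* if $\Delta<-t$, where $t$ corresponds to the current position. Stop the chain at its first bad step or when it leaves $[b,A)$. Let $Y$ equal $\Psi$ of the current position, except that a bad step instead adds $1$ to the previous value of $Y$.

By (5), $Y$ is a non-negative supermartingale that loses at least $\min_j\gamma_j>0$ in expectation at each step before stopping. Hence the chain stops a.s. If it stops at a bad step or below $b$, then $Y\ge1$. This has probability at most $Y_0\le\Psi(a)\le\epsilon$. ∎

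*Proof of necessity in Theorem 5.2.* Both loops below have loop-free bodies and the $\mathcal H$-variant $R=x$. In each, the guard also requires $k$ to be a positive integer.

Suppose that (S1) fails at $x_0$. Choose $\mu_k\in\mathcal H_{x_0}$ with $q_{\mu_k}(2^{-k-1})<2^{-k-1}$, and consider
$$\mathbf{while}\ x\ge x_0\ \mathbf{do}\quad x:=x+Q_{\mu_k}(r);\quad k:=k+1\quad\mathbf{od}.$$
Start from $x=x_0+1$ and $k=1$. With probability at least $1/2$, the $k$-th increment is at least $-2^{-k-1}$ for every $k$. In that case the loop never exits.

Suppose that (S2) fails. Apply Lemma 5.4 with $\epsilon=2^{-k-1}$ to obtain $b_k$ and $a_k$ for $k\ge1$. Enlarging the $a_k$, we may assume that they increase strictly to infinity. Let $\mu^{k,x}$ be the laws given by the lemma for $A=a_{k+1}$. Consider
$$\mathbf{while}\ b_k\le x<a_{k+1}\ \mathbf{do}\quad x:=x+Q_{\mu^{k,x}}(r);\quad k:=\max\big(\{k\}\cup\{k':a_{k'}\le x\}\big)\quad\mathbf{od},$$
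started from $x=a_1$ and $k=1$.

Each value of $k$ is entered at most once, and then with $x\in[a_k,a_{k+1})$. The loop exits during that phase with probability at most $2^{-k-1}$. It therefore diverges with probability at least $1/2$. ∎

## 6 Explicit Tests

Condition (S2) can be checked without constructing measures. It suffices to bound from below the *price* of expected gain, measured in probability of termination.

**Lemma 6.1 (Price Test).** *Let $t_0>0$, and let $p:[t_0,\infty)\to(0,\infty)$ be non-increasing with $\int^\infty p=\infty$. Suppose that*
$$p(t)\;\mathbb E[\Delta\vee-t]\le q_\mu(t) \tag{6}$$
*whenever $t\ge t_0$, $\mu\in\mathcal H_t$ and $\Gamma_\mu(t)>0$. Then $\mathrm{Risk}(s)=\infty$ for all $s$.*

*Proof.* Take $2^{j_0}\ge\max(s,t_0)$ and $j_1>j_0$. Put mass $\pi_j=2^j(p(2^j)-p(2^{j+1}))$ at $2^j$ for $j_0\le j<j_1$, and mass $\pi_{j_1}=2^{j_1}p(2^{j_1})$ at $2^{j_1}$. Then $\sum_{i\ge j}\pi_i2^{-i}=p(2^j)$. The total mass is at least $\frac12\sum_{j=j_0}^{j_1}2^jp(2^j)$, which tends to infinity with $j_1$.

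To check (1), let $\mu\in\mathcal H_t$. Let $u$ be the least of the points $2^{j_0},\dots,2^{j_1}$ with $u\ge t$ and $\Gamma(u)>0$. If there is none, (1) is trivial. For $y\ge u$ we have $\Gamma(y)\le\mathbb E[\Delta\vee-u]/y$, and this bound is positive. The left side of (1) is therefore at most
$$p(u)\,\mathbb E[\Delta\vee-u]\le q(u)\le q(t).\qquad∎$$

For the next result, put
$$\rho(t)=\inf\Big\{\frac{q_\mu(t)}{\Gamma_\mu(t)}:\ \mu\in\mathcal H_t,\ \Gamma_\mu(t)>0\Big\},\qquad\inf\emptyset=\infty .$$

**Corollary 6.2 (Series Test).** *Every sound summary satisfies $\sum_{j\ge i}\rho(2^j)=\infty$ for all $i\ge0$. Conversely, suppose there is $B\ge1$ such that $\Delta\le Bt$ a.s. for all $t\ge1$ and $\mu\in\mathcal H_t$. Then this divergence and (S1) imply soundness.*

*Proof.* Suppose a tail of the series converges. For large $j$ and $t=2^j$, choose $\mu\in\mathcal H_t$ with $\Gamma(t)>0$ and
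$$q(t)\le(\rho(t)+2^{-j})\,\Gamma(t)\le\Gamma(t)/3.$$
Let $t\le y\le2t$. Concavity gives $\phi(z/y)\ge\frac ty\phi(z/t)$ for $z\ge-t$. For $z<-t$, the same inequality holds after subtracting $\frac34$ on the right. Thus
$$\Gamma(y)\ge\tfrac12\Gamma(t)-\tfrac34q(t)\ge\tfrac14\Gamma(t).$$
Every admissible $\pi$ therefore has $\pi([t,2t])\le4(\rho(t)+2^{-j})$. Summing over $j$ shows that (S2) fails.

For the converse, let $t\ge1$ and $\mu\in\mathcal H_t$ with $\Gamma(t)>0$, and put $W=\Delta\vee-t$. Positivity of $\Gamma(t)$ gives $\mathbb E\langle W/t\rangle^2\le2\,\mathbb EW/t$, and so $\mathbb EW^2\le2B^2t\,\mathbb EW$. For $y\ge2B^2t$, it follows that
$$\Gamma(y)\ge\mathbb E\phi(W/y)-\tfrac32q(t)\ge\frac{\mathbb EW}{2y}-\tfrac32q(t).$$
Write $\bar\rho=\min(\rho,1)$. Since $\bar\rho(y)\Gamma(y)\le q(y)\le q(t)$, we obtain $\bar\rho(y)\,\mathbb EW\le5y\,q(t)$.

Hence (6) holds with $p(t)=\sup_{y\ge2B^2t}\bar\rho(y)/(5y)$. This function is non-increasing, and its integral diverges because $\sum_j\bar\rho(2^j)=\infty$. ∎

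**Remark 6.3.** The converse needs a restriction on upward jumps, since a run can otherwise skip expensive scales. For $j\ge3$, let $A_j=2^{2^j}$. Let $\mu_j$ give $A_j$ with probability $1-1/j$ and $-jA_j$ otherwise, and put $\mathcal H_t=\{\mu_j:2^j\le t\}$.

Then (S1) holds. Also $\Gamma_{\mu_j}(t)>0$ forces $t<jA_j$, so $\rho(2^i)\ge2/i$ and the series diverges. However, using $\mu_{j_1},\mu_{j_2},\dots$ with $j_1=3$ and $j_{k+1}=2^{j_k}$, a run from height $8$ escapes with probability at least $1-\sum_k1/j_k>0$. This is why Theorem 5.2 is stated with measures.

We next drop both strict decrease and bounded differences.

**Corollary 6.4 (Variants without Drift).** *Let $\psi$ be an increasing homeomorphism of $[0,\infty)$. For $\delta,K>0$, consider the constant summary of all integrable laws with*
$$\mathbb E\Delta\le0,\qquad\mathbb P(\Delta<-\delta)\ge\delta,\qquad\mathbb E[\Delta^-\psi(\Delta^-)]\le K .$$
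*It is sound for all $\delta,K$ if and only if $\int_1^\infty dy/\psi^{-1}(y)=\infty$.*

*Proof.* Suppose the integral diverges. Condition (S1) is immediate. Let $t\ge\delta$ and $\Gamma(t)>0$, and put $g=\mathbb E[\Delta\vee-t]$. From $0<\Gamma(t)\le g/t-\delta^3/(2t^2)$ we get $g>\delta^3/(2t)$.

Set $L=\psi^{-1}(4Kt/\delta^3)$. Since $\mathbb E\Delta\le0$,
$$g\le\mathbb E[\Delta^-;\Delta<-t]\le Lq(t)+\frac K{\psi(L)}\le Lq(t)+\frac g2 .$$
Lemma 6.1 therefore applies with $p(t)=1/(2L)$.

Suppose the integral converges. Then $L=\psi^{-1}(t)$ satisfies $L/t\to\infty$. For large $t$, let $\Delta=-L$ with probability $q=1/(tL)$, and let $\Delta=\pm1$ with probability $(1-q\pm1/t)/2$. This law has mean zero and belongs to the summary with $\delta=1/3$ and $K=1+\psi(1)$. Moreover,
$$\Gamma(t)\ge\frac1{2t^2}-\frac32q\ge\frac1{4t^2}.$$
Hence $\rho(t)\le4t/\psi^{-1}(t)$, which is summable along $t=2^j$. By Corollary 6.2, the summary is unsound. ∎

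In particular, a bound on $\mathbb E[(\Delta^-)^2/\log(e+\Delta^-)]$ suffices, and no higher power of the logarithm in the denominator does.

## 7 The Boundary between DSM-maps and the FHV-rule

We return to the step-by-step conditions of Section 4. Let $\lambda:[0,\infty)\to[0,1]$ be non-increasing, and let $n,m:[0,\infty)\to[1,\infty]$ be non-decreasing.

Fix an initial valuation. An FHV-map is *$(\lambda,n,m)$-controlled* if the following holds under every scheduler. Whenever the $k$-th iteration begins with $\eta=x$, it satisfies, with $u=x+k$,

- (a) $d_i\ge\lambda(u)\,\mathbb E_i\Delta_i^2$ at every step;
- (b) $\tau\le n(u)$;
- (c) the conditional expectation of $\tau$, given the history at the start of the iteration, is at most $m(u)$.

Any of these conditions can be omitted by taking $\lambda=0$, $n=\infty$ or $m=\infty$.

**Theorem 7.1 (Exact Boundary).** *If*
$$\int_0^\infty\Big(\lambda(u)+\frac1{\sqrt{n(u)}}+\frac1{m(u)}\Big)\,du=\infty, \tag{7}$$
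*then every loop with $\mathrm{Tm}(P')$ and a $(\lambda,n,m)$-controlled FHV-map terminates a.s. from the given valuation. If the integral is finite, there is a loop with a surely terminating body and such a map that diverges with positive probability.*

*Proof of soundness.* One of the three summands in (7) has a divergent integral, and we use only the corresponding condition.

Let $Z_k$ be the value of $\eta$ after $k$ iterations, plus $\epsilon k/4$. Its increment is $\Delta=\sum_{i\le\tau}\Delta_i+\epsilon/4$. An iteration begun with $Z_k\le t$ has $u\le\bar u(t):=4t/\epsilon+1$.

Let $\mathcal H_t$ consist of the laws of $\Delta$ for all a.s. finite sequences of steps that satisfy (F1), (F2) and the chosen condition at $\bar u(t)$. This is a summary. By Proposition 5.3 and Lemma 6.1, it suffices to verify (S1) and (6) with a non-integrable price. Below, $\lambda,n,m$ are evaluated at $\bar u(t)$. This affine change of argument preserves divergence of the integral.

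*Case (a).* Put $\theta=\lambda/2>0$. Since $e^z\le1+z+z^2$ for $|z|\le1$,
$$\mathbb E_ie^{\theta\Delta_i}\le1-\theta d_i/2\le e^{-\theta d_i/2}.$$
Thus $\exp\big(\theta\sum_{i\le j}(\Delta_i+d_i/2)\big)$ is a non-negative supermartingale in $j$. Optional stopping and (F2) give
$$\mathbb Ee^{\theta\Delta}\le e^{-\theta\epsilon/4}. \tag{8}$$
By Markov's inequality, $\mathbb P(\Delta\ge-\epsilon/8)\le e^{-\theta\epsilon/8}<1$, which proves (S1). Moreover,
$$\theta\,\mathbb E[\Delta\vee-t]\le\mathbb E[e^{\theta\Delta}-1;\ \Delta\ge-t]\le q(t).$$
So the price $\lambda/2$ works.

*Cases (b) and (c).* The martingale $M_j=\sum_{i\le j\wedge\tau}(\Delta_i+d_i)$ has increments at least $-1$ and conditional variances at most $1$. Its final value $M$ has mean zero and second moment at most $n$ in case (b), or at most $m$ in case (c). By (F2), $\Delta\le M-\epsilon/2$. Cantelli's inequality, applied to $\{M\ge\epsilon/4\}$, gives (S1).

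In case (c), write $q=q(t)$. By Cauchy–Schwarz,
$$\mathbb E[M;\Delta\ge-t]=-\mathbb E[M;\Delta<-t]\le\sqrt{mq}.$$
Hence
$$\mathbb E[\Delta\vee-t]\le\sqrt{mq}-\frac\epsilon2(1-q)\le\frac{mq}{2\epsilon}+\frac{\epsilon q}2\le\frac{mq}\epsilon ,$$
and the price $\epsilon/m$ works.

In case (b), let $\sigma$ be the first $j$ with $M_j\le-t-2\sqrt n$. On $\{\sigma<\infty\}$, the remainder $M-M_\sigma$ has conditional mean zero and conditional variance at most $n$. By Chebyshev's inequality, $M<-t$ then holds with conditional probability at least $3/4$. Therefore
$$\mathbb P(\sigma<\infty)\le\tfrac43\,\mathbb P(M<-t)\le\tfrac43\,q(t).$$
Since $M_\sigma\ge-t-2\sqrt n-1$, we also have
$$(M+t)^-\le2\sqrt n\,\mathbf 1_{M<-t}+(1+|M-M_\sigma|)\,\mathbf 1_{\sigma<\infty}.$$
It follows that
$$\mathbb E[\Delta\vee-t]\le\mathbb E[M\vee-t]=\mathbb E(M+t)^-\le\Big(2\sqrt n+\tfrac43(1+\sqrt n)\Big)q(t)\le5\sqrt n\,q(t).$$
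So the price $1/(5\sqrt n)$ works. ∎

*Proof of sharpness.* We adapt the barrier walk of [8]. Suppose the integral is finite, and put
$$L(j)=\Big\lfloor\tfrac19\big(\lambda(j)+n(j)^{-1/2}+m(j)^{-1}+j^{-2}\big)^{-1}\Big\rfloor .$$
Then $L(j)\to\infty$, and $1/L(j)$ is summable over large $j$. Choose a positive integer $x_0$ with $\sum_{j>x_0}4/L(j)<1$.

Let $\xi(j,r)$ equal $-1$ with probability $(1+\lambda(j))/2$ and $+1$ otherwise. Start the following program from $x=j=x_0$, and take $\eta=x$ at every label.

```
while x ≥ x0 do
    j := j + 1;  x := x − 1;  z := 0;
    while x0 − L(j) < x < x0 and z < L(j)² do
        x := x + ξ(j, r);  z := z + 1
    od
od
```

Every iteration begins with $x=x_0$, so the $k$-th one has $u=x_0+k=j$. Conditions (F1)–(F3) and (a) hold by construction.

Write $L=L(j)$ and $\lambda=\lambda(j)$, so that $L>4$ and $\lambda L\le1/9$. In the inner loop, $Y=x_0-x$ starts at $1$ and has drift $\lambda$. In one round, $Y(L-Y)$ changes in expectation by $\lambda(L-2Y)-1\le-1/2$. Hence the number $S$ of rounds satisfies $\mathbb ES\le2L$.

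The iteration has $\tau=5+3S$ steps. Thus $\tau\le5+3L^2\le n(j)$ and $\mathbb E\tau\le5+6L\le m(j)$, which are (b) and (c).

The outer loop exits after this iteration only if $S=L^2$ or the final value of $Y$ is $L$. The first event has probability at most $2/L$. The second has probability at most $(1+\lambda\,\mathbb ES)/L\le2/L$. The total probability of termination is therefore at most $\sum_{j>x_0}4/L(j)<1$. ∎

**Remark 7.2 (Comparison with [8]).** A DSM-map satisfies (a) with the constant $\lambda=\epsilon$, so Theorem 7.1 contains the soundness theorem of [8]. It also shows that any one of the following suffices:

| Condition | Sound | Unsound for every $\gamma>0$ |
|---|---|---|
| drift $\lambda(u)$ | $1/(u\log u)$ | $1/(u\log^{1+\gamma}u)$ |
| duration $n(u)$ | $u^2\log^2u$ | $u^2\log^{2+\gamma}u$ |
| expected duration $m(u)$ | $u\log u$ | $u\log^{1+\gamma}u$ |

In the last two rows, the inner loops need no drift at all.

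**Example 7.3.** We change the counterexample of [8] so that the inner loop grows quadratically. Here $r=\pm1$ is a fair coin.

```
while x ≥ 1 do
    z := y;
    while z ≥ 0 do
        if x < 2 then x := x + r else skip fi;
        z := z − 1
    od;
    y := y + w;  w := w + 1;  x := x − 1
od
```

The map $\eta=x$ is an FHV-map. From any fixed initial valuation, the $k$-th iteration takes $O(k^2)$ steps. By Theorem 7.1, the program terminates a.s.

It has no DSM-map of any form. Start from $x=1$, $y=4$, $w=1$, so that the $k$-th iteration has $y_k=4+k(k-1)/2$. By the reflection principle, the inner walk misses $2$ with probability at most $y_k^{-1/2}$. Hence
$$\mathbb P(N>k)\ge\prod_{j\le k}(1-y_j^{-1/2})=k^{-O(1)}.$$
A DSM-map would give (8) with a constant $\theta$, and thus an exponentially decreasing tail for $N$.

## 8 Related Works

***Non-negative certificates.*** McIver, Morgan, Kaminski and Katoen [13] prove termination with a non-negative supermartingale whose progress may weaken as its value grows. See also [7] for related rules. When the body terminates a.s., the premises of [13] define a summary with (S1) and with $\Gamma_\mu(y)\le0$ for $\mu\in\mathcal H_t$ and $y\ge t$. Their rule is therefore an instance of Theorem 5.2.

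Majumdar and Sathiyanarayana [12] prove completeness of this rule and of a related one for finitely branching programs, and [10] gives a complete rule for Markov processes with continuous components. Completeness says that each terminating program has some certificate. Our theorem instead decides which properties of a given, possibly negative, variant imply termination.

***Certificates that may be negative.*** The closest work is [8]. Generalized lexicographic supermartingales [1] and the lazy supermartingales of Takisaka et al. [14, 15] relax non-negativity under other sufficient conditions. In particular, the lazy certificates must remain negative for a prescribed period once they become negative.

The idea of comparing the expected shortfall below zero with the probability of falling below zero appears in [14, 15]. Lemma 6.1 makes a comparison of this kind with a price that may tend to zero, and Theorem 7.1 shows that the resulting threshold is exact.

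***Random walks.*** Our criterion is modelled on Erickson's test [5] for a random walk with one fixed step distribution, which also weighs a tail against a truncated mean. Lyapunov functions that balance drift against variance go back to Lamperti [11]. Denisov and Foss [2] give sufficient conditions for transience of Markov chains with heavy-tailed jumps.

Choosing a law at every step is a gambling problem in the sense of Dubins and Savage [3]. Durrett, Kesten and Lawler [4] showed that switching among fair games of infinite variance can drive a fortune to infinity, and Kesten and Lawler [9] gave moment conditions that prevent this. Theorem 5.2 concerns adaptive switching among an arbitrary set of games.

## 9 Conclusion

We characterized the summaries for which the probabilistic variant rule is sound, and derived the exact boundary between descent supermartingales and the FHV-rule. The characterization assumes that $\mathcal H_x$ does not shrink as $x$ grows. For other families it gives only a sufficient condition, by passing to $\bigcup_{y\le x}\mathcal H_y$. Our counterexamples for general summaries use real-valued variables and unrestricted Borel operations, so restricted languages may admit further sound rules. We have not addressed synthesis. A natural next step is to combine the linear-programming method of [8] with automatically derived bounds on the duration of the body.

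## References

[1] K. Chatterjee, E. K. Goharshady, P. Novotný, J. Zárevúcky, Đ. Žikelić. On lexicographic proof rules for probabilistic termination. FM 2021. arXiv:2108.02188.

[2] D. Denisov, S. Foss. On transience conditions for Markov chains and random walks. *Siberian Math. J.* 44 (2003), 44–57.

[3] L. Dubins, L. Savage. *How to Gamble If You Must.* McGraw-Hill, 1965.

[4] R. Durrett, H. Kesten, G. Lawler. Making money from fair games. In *Random Walks, Brownian Motion, and Interacting Particle Systems*, Birkhäuser, 1991.

[5] K. B. Erickson. The strong law of large numbers when the mean is undefined. *Trans. Amer. Math. Soc.* 185 (1973).

[6] L. M. Ferrer Fioriti, H. Hermanns. Probabilistic termination: soundness, completeness, and compositionality. POPL 2015.

[7] M. Huang, H. Fu, K. Chatterjee. New approaches for almost-sure termination of probabilistic programs. APLAS 2018. arXiv:1806.06683.

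[8] M. Huang, H. Fu, K. Chatterjee, A. K. Goharshady. Modular verification for almost-sure termination of probabilistic programs. OOPSLA 2019. arXiv:1901.06087.

[9] H. Kesten, G. Lawler. A necessary condition for making money from fair games. *Ann. Probab.* 20 (1992).

[10] M. Labbadi, R. Majumdar, V. R. Sathiyanarayana, S. Soudjani. Formal reasoning about performance models. arXiv:2609.37728, 2026.

[11] J. Lamperti. Criteria for the recurrence or transience of stochastic process I. *J. Math. Anal. Appl.* 1 (1960).

[12] R. Majumdar, V. R. Sathiyanarayana. Sound and complete proof rules for probabilistic termination. POPL 2025. arXiv:2404.19724.

[13] A. McIver, C. Morgan, B. L. Kaminski, J.-P. Katoen. A new proof rule for almost-sure termination. POPL 2018. arXiv:1711.03588.

[14] T. Takisaka, H. Qing, L. Zhang. Weakly non-negative supermartingales for omega-regular verification. arXiv:2607.17798, 2026.

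[15] T. Takisaka, L. Zhang, C. Wang, J. Liu. Lexicographic ranking supermartingales with lazy lower bounds. CAV 2024. arXiv:2304.11363.

[16] D. Williams. *Probability with Martingales.* Cambridge University Press, 1991.
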